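\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\eps}{\varepsilon}

\title[Essential dimensions of self-covers]{Essential dimensions of self-covers of projective spaces and rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

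\begin{abstract}
We prove that, for $n\geq 2$, no endomorphism of $\PP^n$ of degree greater than one is birational to the pullback of a cover of curves. In particular, every such endomorphism of $\PP^2$ is incompressible. This answers a question of Koll\'ar--Zhuang and Luo--Zhang for the plane, with no Galois hypothesis. As applications, we determine all compressible polarized endomorphisms of smooth rational surfaces, and show that polynomial endomorphisms of $\PP^3$ are incompressible. We also construct incompressible endomorphisms of $\PP^n$ which are not $p$-incompressible for any prime $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field $k$ is algebraically closed and has characteristic zero.

\medskip

The \emph{essential dimension} $\ed(f)$ of a finite cover $f:X\to Y$, defined by Buhler and Reichstein \cite{BR97}, counts the parameters needed to solve the equation $f(x)=y$. It is the least dimension of a cover from which $f$ arises birationally by base change. One calls $f$ \emph{incompressible} when $\ed(f)=\dim X$, and \emph{compressible} otherwise.

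An endomorphism $f$ of a projective variety is \emph{polarized} if $f^*H\sim qH$ for an ample divisor $H$ and an integer $q>1$. Koll\'ar and Zhuang proved that multiplication maps of abelian varieties are incompressible, and asked whether the same holds for all polarized endomorphisms \cite[Question~19]{KZ}. There are counterexamples on abelian varieties \cite{LOZ25} and on ruled surfaces \cite{FLZ26}. The basic case of projective space was singled out by Luo and Zhang \cite[Question~1.7]{LZ26}. They settled it for Galois covers, which they classified, and for the generic point of the space of endomorphisms \cite[Theorem~1.6 and Remark~1.8]{LZ26}. Our main theorem applies to every endomorphism, and answers their question for the plane.

\begin{theorem}\label{thm:main}
Let $n\geq 2$, and let $f:\PP^n\to\PP^n$ be a surjective morphism with $\deg f>1$. Then $\ed(f)\geq 2$. In particular, every endomorphism of $\PP^2$ of degree greater than one is incompressible.
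\end{theorem}

Fang, Luo and Zhang \cite[Theorem~1.1]{FLZ26} proved that a polarized endomorphism of a smooth rational surface is incompressible if it is Galois and $q>2$, provided it preserves both rulings in the case of $\PP^1\times\PP^1$. They also observed that the proviso is needed. Our first application removes the other two hypotheses. It settles the question of Koll\'ar and Zhuang for all smooth rational surfaces.

\begin{theorem}\label{thm:surfaces}
Let $f$ be a polarized endomorphism of a smooth projective rational surface $X$. Then $f$ is compressible if and only if $X\cong\PP^1\times\PP^1$ and $f(x,y)=(h_1(y),h_2(x))$, where
\begin{enumerate}
\item one of $h_1,h_2$ is an automorphism, or
\item $h_1$ and $h_2$ are cyclic covers of coprime degrees.
\end{enumerate}
\end{theorem}

The second application concerns \emph{polynomial endomorphisms}, that is, endomorphisms of $\PP^n$ extending a polynomial self-map of $\mathbf{A}^n$.

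\begin{theorem}\label{thm:polynomial}
Let $f$ be as in Theorem~\ref{thm:main}. Suppose that $f^{-1}(H)=H'$ for hyperplanes $H$ and $H'$. Then
$$\ed(f)\geq \ed(f|_{H'}:H'\to H)+1.$$
In particular, every polynomial endomorphism of $\PP^3$ of degree greater than one is incompressible.
\end{theorem}

The argument of \cite{LZ26} finds a diagonal subgroup $(\mu_p)^n$ in the Galois group. Like most methods in the subject, it bounds the \emph{essential $p$-dimension} $\ed(f;p)\leq\ed(f)$, in whose definition one allows a preliminary base change of degree prime to $p$. The next result shows that no such method can prove Theorem~\ref{thm:main} for the plane.

\begin{theorem}\label{thm:p}
Let $n\geq 2$, and let $\ell>n+1$ be a prime with $\ell\equiv 3\pmod 4$. There is an endomorphism $f$ of $\PP^n$ of degree $\ell^n$ such that $\ed(f)=n$, while $\ed(f;p)\leq\lceil n/2\rceil$ for every prime $p$.
\end{theorem}

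Here is the idea of the proof of Theorem~\ref{thm:main}. Write $f^*\SO(1)\cong\SO(q)$. If $\ed(f)=1$, then $f$ is the base change of a map $g:\PP^1\to\PP^1$ of degree $q^n$ along a pencil of hypersurfaces. The ramification divisor of $g$ has degree $2q^n-2$, whereas that of $f$ has degree only $(n+1)(q-1)$. The difference must be absorbed by non-reduced members of the pencil. Darboux's formula limits the supply of these, and the projection formula forces the degrees of their components to be highly divisible. For $n=2$ and even $q$ this gives a contradiction modulo $2$. In the other cases the resulting inequalities are incompatible.

Dabija and Jonsson \cite{DJ08} used a comparison of ramification degrees of this kind to classify the pencils \emph{preserved} by an endomorphism of $\PP^2$; see also \cite{FP11}. There the map on the base has degree $q$. In our situation the pencils on the source and the target are different, and $f$ cannot be iterated.

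\begin{remark}
For $n\geq 3$ we do not prove that every endomorphism of $\PP^n$ is incompressible. That part of \cite[Question~1.7]{LZ26} remains open.
\end{remark}

\section{Preliminaries}

By the Lefschetz principle, we may take $k=\mathbb{C}$ when we use topology.

\subsection{Essential dimension and inertia groups}

\begin{definition}[{\cite[Definition~2.1]{BR97}}]
Let $K'/K$ be a finite extension of fields containing $k$, or more generally let $K'$ be a finite \'etale $K$-algebra. Then $\ed(K'/K)$ is the least value of $\trdeg_k K_0$, where $k\subset K_0\subset K$ and $K'\cong K_0'\otimes_{K_0}K$ for some $K_0$-algebra $K_0'$. For a prime $p$, we let $\ed(K'/K;p)$ be the least value of $\ed(K'\otimes_K K_1/K_1)$, where $K_1/K$ is finite of degree prime to $p$. For a finite cover of varieties, we apply these definitions to the function fields.
\end{definition}

Let $L/K$ be the Galois closure of a field extension $K'/K$, with group $G$. By \cite[\S2]{BR97}, $\ed(K'/K)=\ed(L/K)$, and this is the least transcendence degree of a $G$-stable subfield $k\subset L_0\subset L$ on which $G$ acts faithfully. Taking invariants in $L_0$ shows that every subextension of $L/K$ has essential dimension at most $\ed(L/K)$. The following observation is standard.

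\begin{lemma}\label{lem:inertia}
Let $L_0\subset L$ be as above, with $\trdeg_k L_0=\ed(K'/K)$. Let $w$ be a discrete valuation of $L$, trivial on $k$, with decomposition group $D\subset G$ and inertia group $I\neq 1$. Then $w$ is nontrivial on $L_0$. The kernel $I_0$ of the action of $D$ on the residue field of $L_0$ is a cyclic central subgroup of $D$ containing $I$. In particular, $D$ is cyclic if $\ed(K'/K)=1$.
\end{lemma}

\begin{proof}
If $w$ were trivial on $L_0$, then $L_0$ would embed in the residue field of $L$, on which $I$ acts trivially. So $w$ is nontrivial on $L_0$, and $I_0$ is the inertia group of the faithful action of $D$ on $L_0$. It is cyclic and central because $k$ has characteristic zero and contains all roots of unity. If $\trdeg_kL_0=1$, the residue field of $L_0$ is $k$, and $I_0=D$.
\end{proof}

For a discretely valued field $K'$ as above, we write $\gr K'$ for the associated graded ring. A finite group of automorphisms of the completion of $K'$ acts faithfully on $\gr K'$, since the residue characteristic is zero.

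\subsection{Pencils of hypersurfaces}

A \emph{pencil of degree $d$} is a nonconstant rational map $\varphi=[P_0:P_1]:\PP^n\dashrightarrow\PP^1$ given by coprime forms of degree $d$. It is \emph{primitive} if $k(\varphi)$ is algebraically closed in $k(\PP^n)$. In that case its general member is reduced and irreducible.

For $s\in\PP^1$, write $\varphi^*s=\sum_j b_jE_j$ with distinct prime divisors $E_j$. The \emph{multiplicity} of this member is $\gcd_j b_j$. We set
$$\eps(\varphi)=\sum_{s}\sum_j (b_j-1)\deg E_j .$$
We recall some classical facts, which go back to Darboux and Halphen.

\begin{lemma}\label{lem:pencil}
Let $\varphi$ be a primitive pencil of degree $d$ on $\PP^n$, where $n\geq2$.
\begin{enumerate}
\item The multiplicities of the members are pairwise coprime, and at most two of them exceed $1$.
\item We have $\eps(\varphi)\leq 2d-2$, with equality only if $d=1$.
\item If $n=2$, $d\geq 3$ and $\eps(\varphi)=2d-3$, then two distinct members contain lines.
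\end{enumerate}
\end{lemma}

\begin{proof}
Suppose (1) fails. Then there is a nontrivial connected cover of $\PP^1$ whose ramification indices over each point $s$ divide the multiplicity of $\varphi^*s$. Indeed, take a cyclic cover branched at two points, or a cover with three branch points and prescribed indices \cite{Fox52}. Its pullback to $\PP^n$ is irreducible because $\varphi$ is primitive, and its normalization is \'etale in codimension one. This is impossible, as $\PP^n$ is smooth and simply connected.

The divisorial part of the zero scheme of $P_0\,dP_1-P_1\,dP_0$ is $\sum_{s,j}(b_j-1)E_j$. Removing it gives a nonzero section $\omega$ of $\Omega^1_{\PP^n}(2d-\eps(\varphi))$. Hence $2d-\eps(\varphi)\geq2$. If equality holds, then $\omega\wedge d\omega=0$ gives $\omega=x_0\,dx_1-x_1\,dx_0$ in suitable coordinates, and so $d=1$. This proves (2).

In case (3), $\omega$ is a section of $\Omega^1_{\PP^2}(3)\cong T_{\PP^2}$. It is a global vector field annihilating $\varphi$. Thus $\varphi$ is invariant under a subgroup $\mathbb{G}_a$ or $\mathbb{G}_m$ of $\mathrm{PGL}(3,k)$, and its general members are orbit closures. Orbits of $\mathbb{G}_a$ have degree at most $2$, so the group is $\mathbb{G}_m$. Therefore $\varphi$ is a Laurent monomial in suitable coordinates on $\PP^2$ and $\PP^1$.
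\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:main}

Write $f^*\SO(1)\cong\SO(q)$, and put
$$N=q^n=\deg f,\qquad Q=q^{n-1},\qquad T=(n+1)(q-1).$$
Thus $T$ is the degree of the ramification divisor of $f$. In this section and in Appendix~\ref{app}, we assume that $\ed(f)\leq1$ and seek a contradiction.

Let $K'/K$ be the extension defined by $f$. Write $K'=K_0'\otimes_{K_0}K$ with $\trdeg_kK_0\leq 1$. The transcendence degree is $1$, since $N>1$. After enlarging $K_0$, we may assume that it is algebraically closed in $K$. Then $K/K_0$ is a regular extension, and hence so is $K'/K_0'$. By L\"uroth's theorem we obtain a commutative diagram
$$
\begin{tikzcd}
\PP^n \arrow[r,"f"] \arrow[d,dashed,"\psi"'] & \PP^n \arrow[d,dashed,"\varphi"]\\
\PP^1 \arrow[r,"g"'] & \PP^1
\end{tikzcd}
$$
which is birationally Cartesian, where $\deg g=N$ and the pencils $\varphi,\psi$ are primitive. (For surfaces, this reduction also appears in \cite[\S2]{FLZ26}.) Let $d$ and $e$ be the degrees of $\varphi$ and $\psi$. Then $qd=Ne$, that is, $d=Qe$.

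We use the following notation for a point $s$ in the target of $g$. The index $t$ runs through $g^{-1}(s)$, and $r_t$ is the ramification index of $g$ at $t$. The index $j$ runs through the components of $\varphi^*s=\sum_jb_jE_j$. We put
\begin{gather*}
\nu_s=\#g^{-1}(s),\qquad \iota_s=N-\nu_s,\qquad \gamma_s=\gcd\nolimits_t r_t,\\
d_j=\deg E_j,\qquad x_j=d_j/Q,\qquad D_s=\sum\nolimits_jd_j,\qquad m_s=\gcd\nolimits_j b_j .
\end{gather*}
Note that $\gamma_s\mid N$, that $\sum_jb_jx_j=e$, and that $\sum_s\iota_s=2N-2$. For a positive integer $b$, let
$$i_s(b)=\sum_t\bigl(r_t-\gcd(r_t,b)\bigr),\qquad
\mu_s(b)=\sum_t\bigl(b-\gcd(r_t,b)\bigr)=b\nu_s-N+i_s(b).$$
Finally, set
$$R_s=\sum_jx_j\,i_s(b_j),\qquad M_s=\sum_jx_j\,\mu_s(b_j).$$

\begin{lemma}\label{lem:numerics}
The following hold.
\begin{enumerate}
\item $Q$ divides $d_j\gcd(\gamma_s,b_j)$ for every component $E_j$ of $\varphi^*s$.
\item The member $\psi^*t$ has multiplicity $m_s/\gcd(r_t,m_s)$.
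\item $\sum_sR_s=T$ and $\sum_sM_s=\eps(\psi)<2e$.
\item Define $\kappa\in\Z$ by $\eps(\varphi)=2d-(n+1)-\kappa$. Then $\eps(\psi)=2e-(n+1)-q\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be a local parameter at $s$, and let $\widehat K$ be the completion of $K$ along $E_j$. Then $z$ has order $b_j$ in $\widehat K$, and
$$K'\otimes_K\widehat K\cong\prod_t\widehat K[Z]/(Z^{r_t}-z).$$
Fix $t$ and put $c=\gcd(r_t,b_j)$. The $t$-th factor is a product of fields with ramification index $r_t/c$, whose residue degrees add up to $c$. In each of them $Z$ has order $b_j/c$.

Let $E_{t,j}$ be the reduced union of the components of $\psi^*t$ lying over $E_j$. We have shown that $f$ has ramification index $r_t/c$ along $E_{t,j}$, that $E_{t,j}$ has coefficient $b_j/c$ in $\psi^*t$, and that $f_*E_{t,j}=cE_j$. By the projection formula,
$$\deg E_{t,j}=\gcd(r_t,b_j)\,d_j/Q .$$
This is an integer for every $t$, which gives (1). Assertions (2) and (3) follow from the same description and Lemma~\ref{lem:pencil}(2). By definition,
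\begin{equation}\label{eq:MR}
M_s-R_s=e\nu_s-qD_s=q(d-D_s)-e\iota_s .
\end{equation}
Summing over $s$ gives $\eps(\psi)-T=q\,\eps(\varphi)-e(2N-2)$, which is (4).
\end{proof}

The next lemma compares the divisibility of the $r_t$ with that of the $b_j$.

\begin{lemma}\label{lem:divisibility}
Let $s\in\PP^1$.
\begin{enumerate}
\item If $n=2$, then $\gcd(q,\gamma_s)$ divides $m_s$.
\item If $m_s=1$, then either $\gamma_s=1$, or $(n,q)=(3,2)$, every $r_t$ equals $2$, and $R_s=4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose (1) fails. Then there are a prime $p$ and an index $j$ with $v_p(b_j)<v_p(q)$ and $v_p(b_j)<v_p(\gamma_s)$. The first inequality and Lemma~\ref{lem:numerics}(1) give $p\mid d_j$. The second shows that all ramification indices of $f$ over $E_j$ are divisible by $p$. Hence the equation of $E_j$ pulls back to a $p$-th power, and $f$ factors as
$$\PP^2\longrightarrow Y\longrightarrow\PP^2,$$
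where $Y$ is the cyclic cover of degree $p$ branched along $E_j$. The surface $Y$ is normal because $E_j$ is reduced. A finite surjective map of normal varieties induces an injection on rational cohomology. Therefore the topological Euler characteristic of $Y$ is $3$. On the other hand $\chi(Y)=3p-(p-1)\chi(E_j)$, so $\chi(E_j)=3$. This is absurd, since an irreducible curve has Euler characteristic at most $2$.

For $n=2$, assertion (2) follows from (1). Let $n\geq3$, and suppose that a prime $p$ divides $\gamma_s$. Choose $j$ with $p\nmid b_j$. Then $p^{n-1}\mid d_j$ and $i_s(b_j)\geq N(1-1/p)$, so
$$T\geq R_s\geq q\,p^{n-2}(p-1).$$
As $2\cdot3^{n-2}\geq n+1$, this forces $p=2$. Thus $\gamma_s$ is a power of $2$ and is prime to $b_j$. It follows that $Q\mid d_j$ and $T\geq R_s\geq N/2$. This happens only for $(n,q)=(3,2)$, where equality holds throughout. Equality means that $\gcd(r_t,b_j)=r_t/2$ for all $t$, and that $r_t\mid b_l$ for all $l\neq j$. Hence $r_t/2$ divides $m_s=1$.
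\end{proof}

This already disposes of half of the cases in the plane.

\begin{proposition}\label{prop:even}
If $n=2$, then $q$ is odd.
\end{proposition}

\begin{proof}
Suppose $q$ is even. Fix $s$ and put $\delta=\gcd(q,\gamma_s)$. By Lemmas~\ref{lem:numerics}(1) and \ref{lem:divisibility}(1), the numbers
$$x_j'=\delta x_j,\qquad b_j'=b_j/\delta,\qquad r_t'=r_t/\delta$$
are integers, and $\sum_jb_j'x_j'=e$. For all positive integers $r,b$ we have $r-\gcd(r,b)\equiv b(r-1)\pmod2$. Since $N$ and $N/\delta$ are even,
$$R_s=\sum_{j,t}x_j'\bigl(r_t'-\gcd(r_t',b_j')\bigr)\equiv e\,(N/\delta-\nu_s)\equiv e\,\iota_s\pmod 2.$$
Summing over $s$ gives $3(q-1)\equiv e(2N-2)\equiv0\pmod 2$, a contradiction.
\end{proof}

For the other cases we need two lower bounds for $R_s$.

\begin{lemma}\label{lem:first}
Suppose that $\gamma_s=1$. Then the $x_j$ are integers, and the following hold.
\begin{enumerate}
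\item $R_s\geq i_s(m_s)$. In particular, $R_s\geq\iota_s$ if $m_s=1$.
\item If $m_s=1$ and $R_s=\iota_s$, then every $r_t$ is prime to $e$.
\item If $0<2\iota_s<N$, then $R_s>\bigl(1-\frac{4}{N-2\iota_s}\bigr)e\,\iota_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integrality is Lemma~\ref{lem:numerics}(1). Fix $t$, and consider its contribution $\sum_jx_j(r_t-\gcd(r_t,b_j))$ to $R_s$. Let $a$ be the sum of those $x_j$ for which $r_t\nmid b_j$. If $a\geq2$, the contribution is at least $r_t$. If $a\leq1$, it equals $r_t-\gcd(r_t,m_s)$. This proves (1). In the situation of (2), we must have $a=1$ whenever $r_t>1$. The corresponding $b_j$ is prime to $r_t$, and $e\equiv b_j\pmod{r_t}$.

For (3), let $y$ be the sum of those $x_j$ for which $b_j=1$. Then $R_s\geq y\iota_s$. For $b\geq2$ we have $\mu_s(b)\geq b\nu_s-N\geq b(N/2-\iota_s)$. Therefore
$$(e-y)(N/2-\iota_s)\leq M_s<2e,$$
and (3) follows.
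\end{proof}

\begin{lemma}\label{lem:second}
We have $\mu_s(b)\geq b-\gcd(\gamma_s,b)$ for all $b$. If $p$ is a prime dividing $q$ but not $m_s$, and $u=p^{v_p(q)}$, then
$$R_s+(\nu_s-1)e\ \geq\ \frac qu\,(u^n-1).$$
\end{lemma}

\begin{proof}
If $c$ and $c'$ divide $b$, then $c+c'\leq b+\gcd(c,c')$. By induction,
$$\sum_t\gcd(r_t,b)\leq(\nu_s-1)b+\gcd(\gamma_s,b).$$
This is the first assertion. It also gives
$$R_s+(\nu_s-1)e=\sum_jx_j\bigl(i_s(b_j)+(\nu_s-1)b_j\bigr)\geq\sum_jx_j\bigl(N-\gcd(\gamma_s,b_j)\bigr).$$
All terms on the right are nonnegative. Choose $j$ with $p\nmid b_j$. Then $\gcd(\gamma_s,b_j)\leq N/u^n$, and $u^{n-1}\mid d_j$ by Lemma~\ref{lem:numerics}(1). So the $j$-th term is at least $qu^{n-1}(1-u^{-n})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u$ be the largest prime power dividing $q$, and put $U=\frac qu(u^n-1)$. By Lemma~\ref{lem:pencil}(1), we may choose the coordinate on the target of $g$ so that $m_s=1$ for $s\neq0,\infty$, and so that $m_\infty$ is prime to $u$. We call the points $s\neq0,\infty$ \emph{ordinary}. The Riemann--Hurwitz formula reads
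\begin{equation}\label{eq:RH}
\sum_{s\text{ ordinary}}\iota_s=\nu_0+\nu_\infty-2 .
\end{equation}
The right-hand side is at least $\nu_\infty-1$. Lemmas~\ref{lem:second} and \ref{lem:numerics}(3) therefore give
\begin{equation}\label{eq:key}
R_\infty+\sum_{s\text{ ordinary}}e\,\iota_s\geq U,\qquad R_\infty+\sum_{s\text{ ordinary}}R_s\leq T .
\end{equation}

The pairs $(n,q)=(2,3),(2,5),(3,2)$ are excluded in Appendix~\ref{app}. Assume that $(n,q)$ is none of these. For ordinary $s$ we have $\gamma_s=1$ by Lemma~\ref{lem:divisibility}(2), and so $\iota_s\leq R_s\leq T$. Put
$$\theta=1-\frac4{N-2T}.$$
We claim that $N-2T>4$ and $\theta U\geq T$. In view of Proposition~\ref{prop:even}, there are four cases.
\begin{itemize}
\item If $n=2$ and $q\geq7$ is odd, then $N-2T\geq13$ and $u\geq5$. Thus $\theta U\geq\frac9{13}\cdot\frac{24}5q>3q>T$.
\item If $n\geq3$ and $q\geq3$, then $N-2T\geq11$ and $U\geq\frac q3(3^n-1)\geq2T$.
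\item If $n\geq5$ and $q=2$, then $N-2T\geq20$ and $U=2^n-1\geq2T$.
\item If $(n,q)=(4,2)$, then $N-2T=6$, $U=15$ and $T=5$.
\end{itemize}
This proves the claim, and in particular $U>T$. By \eqref{eq:key}, some ordinary $s$ has $\iota_s>0$. For every such $s$, Lemma~\ref{lem:first}(3) gives $R_s>\theta e\iota_s$. Using \eqref{eq:key} again, we get $T>\theta U\geq T$, a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{thm:surfaces} and \ref{thm:polynomial}}

Let $f$ be a polarized endomorphism of a smooth projective rational surface $X$, and put $N=\deg f=q^2\geq4$. We use two results of Nakayama \cite{Nak02}. First, $X$ is toric. Second, $C\mapsto f(C)$ is a permutation of the curves of negative self-intersection, and $f^{-1}(f(C))=C$ for each of them.

Such a \emph{negative curve} $C$ is a component of the toric boundary, so $C\cong\PP^1$. Write $f^*f(C)=r_CC$, and let $a_C=N/r_C$ be the degree of $C\to f(C)$. The projection formula gives
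\begin{equation}\label{eq:negative}
r_C\,C^2=a_C\,f(C)^2 .
\end{equation}

\begin{lemma}\label{lem:coprime}
If $\ed(f)=1$, then $\gcd(a_C,r_C)=1$ for every negative curve $C$. Consequently $a_C$ divides $C^2$, and $f(C)\neq C$.
\end{lemma}

\begin{proof}
Write $a=a_C$ and $r=r_C$. For the first assertion we may assume $r>1$. By Lemma~\ref{lem:inertia}, the extension of completed function fields along $C$ and $f(C)$ is cyclic of degree $N$. In particular $C\to f(C)$ is a cyclic cover, so it is $w\mapsto w^a$ in suitable coordinates.

The pullback of the conormal bundle of $f(C)$ is the $r$-th power of the conormal bundle of $C$. Trivialize both bundles over the affine lines $w\neq\infty$. Since units on $\mathbf{A}^1$ are constant, the extension of associated graded rings is
$$k(w^a)[z^{\pm r}]\subset k(w)[z^{\pm1}].$$
Its automorphism group is $\Z/a\Z\times\Z/r\Z$, and it contains a cyclic group of order $N=ar$. Hence $\gcd(a,r)=1$. By \eqref{eq:negative}, $a$ divides $C^2$, and $f(C)=C$ would give $a=r=q$.
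\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
The maps in (1) are pulled back from a curve. The maps in (2) are cyclic covers, so they have essential dimension one by Kummer theory. Conversely, suppose that $\ed(f)=1$. By Theorem~\ref{thm:main}, $X\not\cong\PP^2$. By Lemma~\ref{lem:coprime}, $X$ is not a Hirzebruch surface with a negative section.

Suppose that $X$ has Picard number at least $3$. Its toric boundary is then a cycle of at least five curves. Two disjoint boundary curves of nonnegative self-intersection would be the two invariant fibers of a toric ruling, by the Hodge index theorem, and $X$ would be a Hirzebruch surface. So the negative curves form either the whole cycle or a chain of length at least three.

Let $C$ be a $(-1)$-curve, and let $C'$ be another negative curve meeting it. Since $C\cdot C'=f(C)\cdot f(C')=1$, we have $r_Cr_{C'}=N$. Lemma~\ref{lem:coprime} gives $a_C=1$. Hence $r_C=N$, $a_{C'}=N$ and $C'^2\leq-N\leq-4$.

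We finish with a contraction argument used for cyclic covers in \cite[\S2]{FLZ26}. The $(-1)$-curves are pairwise disjoint, so we may contract all of them. The images of the other negative curves have self-intersection at most $-2$. The resulting toric surface thus has no $(-1)$-curve, and so it has at most one negative curve. It follows that the negative curves of $X$ form a chain of length three. Its middle curve is mapped to itself by $f$, contrary to Lemma~\ref{lem:coprime}.

We are left with $X=\PP^1\times\PP^1$. Up to exchanging the factors of the source, $f=h_1\times h_2$. Assume that neither $h_i$ is an automorphism, and let $G_i$ be the Galois group of the Galois closure of $h_i$. Let $y$ be a branch point of $h_1$, with inertia group $I\subset G_1$. The decomposition group along $\{y\}\times\PP^1$ is $I\times G_2$, and it is cyclic by Lemma~\ref{lem:inertia}. Thus $h_2$ is a cyclic cover, and by symmetry so is $h_1$. Then $I=G_1$, and the degrees are coprime. In both cases (1) and (2) we have $\deg h_1\neq\deg h_2$. Since $f$ is polarized, it must exchange the rulings.
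\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polynomial}]
Let $K'/K$ be the extension defined by $f$, and let $L$ be its Galois closure. Extend the valuation of $H'$ to $L$, and use the notation of Lemma~\ref{lem:inertia}. Since $f^*H=qH'$, the group $I$ has order $q$. We claim that $I_0=I$.

In affine coordinates on the complements of $H'$ and $H$, the map $f$ is given by polynomials of degree $q$ in $x_1,\dots,x_n$. Their leading forms $F_1,\dots,F_n$ vanish simultaneously only at the origin. The ring $\gr K'$ is spanned by the homogeneous rational functions in $x_1,\dots,x_n$.

The group $D$ is the Galois group of the Galois closure of the extension of completions $\widehat{K'}/\widehat K$. Its central subgroup $I_0$ therefore acts faithfully on $\widehat{K'}$, and hence on $\gr K'$. A generator $c$ of $I_0$ fixes every $F_i$. So it preserves the integral closure $k[x_1,\dots,x_n]$ of $k[F_1,\dots,F_n]$, together with its grading. Thus $c$ is a linear map of finite order with $F_i\circ c=F_i$. If $v$ is an eigenvector with eigenvalue $\lambda$, then $\lambda^qF_i(v)=F_i(v)$ for all $i$, and so $\lambda^q=1$. Hence $c^q=1$, which proves the claim.

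The residue field of $L$ is a Galois extension of $k(H)$ with group $D/I$, and it contains $k(H')$. By the claim, $D/I$ acts faithfully on the residue field of $L_0$, which has transcendence degree at most $\ed(f)-1$. Therefore $\ed(f|_{H'})\leq\ed(f)-1$. The last assertion now follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Essential $p$-dimensions of Latt\`es maps}

In this section we prove Theorem~\ref{thm:p}. The examples are Latt\`es maps built from compressible isogenies of products of elliptic curves; compare \cite{KZ,LOZ25}. We need two results of Koll\'ar and Zhuang.

\begin{theorem}[{\cite[\S\S2--3]{KZ}}]\label{thm:KZ}
Let $W$ be a smooth projective variety.
\begin{enumerate}
\item Suppose there is a dominant rational map from an abelian variety to $W$ with connected general fibers. Then $W\to\Alb(W)$ is surjective, with rationally connected general fibers.
\item If $W$ is rationally connected, then an abelian $\ell$-group acting faithfully on $W$ has rank at most $\frac{\ell}{\ell-1}\dim W$.
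\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
Let $B$ be an elliptic curve with an automorphism $\alpha$ such that $\alpha^2=-1$. Choose a point $\tau\in B$ of order $\ell$, and put $B'=B/\langle\tau\rangle$. Since $-1$ is not a square modulo $\ell$, the points $\tau$ and $\alpha(\tau)$ form a basis of $B[\ell]$. Let
$$A=\{(z_0,\dots,z_n)\in B^{n+1}\mid z_0+\dots+z_n=0\},$$
and define $A'\subset (B')^{n+1}$ in the same way. The quotients $A/S_{n+1}$ and $A'/S_{n+1}$ are complete linear systems of degree $n+1$ on $B$ and $B'$, so both are isomorphic to $\PP^n$. The isogeny $A\to A'$ has kernel $\Lambda\cong(\Z/\ell\Z)^n$, and it descends to a morphism $f:\PP^n\to\PP^n$ of degree $\ell^n$. The Galois closure of $f$ is $A$, with group $G=\Lambda\rtimes S_{n+1}$.

Let $P$ be a Sylow $p$-subgroup of $G$. Base change along $A/P\to A/G$ shows that $\ed(f;p)\leq\ed(A\to A/P)$. If $p=\ell$, then $P=\Lambda$. The surjective homomorphism
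$$A\longrightarrow B^{\lceil n/2\rceil},\qquad (z_0,\dots,z_n)\longmapsto\bigl(z_1+\alpha(z_2),\ z_3+\alpha(z_4),\ \dots\bigr),$$
whose last entry is $z_n$ when $n$ is odd, is injective on $\Lambda$. Hence $\ed(f;\ell)\leq\lceil n/2\rceil$. If $p\neq\ell$, then $P$ is isomorphic to a Sylow subgroup of $S_{n+1}$. It embeds in $(\Z/p\Z)\wr S_m\subset\mathrm{GL}(m,k)$, where $m=\lfloor(n+1)/p\rfloor$. By \cite[Theorem~3.1]{BR97}, $\ed(f;p)\leq m\leq\lceil n/2\rceil$.

Suppose that $\ed(f)<n$. Then $G$ acts faithfully on a $G$-stable subfield of $k(A)$ of transcendence degree less than $n$. We may assume that this subfield is algebraically closed in $k(A)$. Let $W$ be a smooth projective $G$-equivariant model of it. By Theorem~\ref{thm:KZ}(1), the induced map $A\to\Alb(W)$ is, up to translation, a surjective homomorphism. Its kernel is $S_{n+1}$-stable and has positive dimension. As $S_{n+1}$ acts irreducibly on the Lie algebra of $A$, we get $\Alb(W)=0$. Thus $W$ is rationally connected. Applying Theorem~\ref{thm:KZ}(2) to $\Lambda$ gives $n\leq\frac{\ell}{\ell-1}(n-1)$, which contradicts $\ell>n$.
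\end{proof}

\appendix

\section{The three remaining cases of Theorem~\ref{thm:main}}\label{app}

We keep the notation of Section~\ref{sect:main}, including the choice of $0$ and $\infty$. We assume that $(n,q)$ is $(2,3)$, $(2,5)$ or $(3,2)$, so that $(N,T)$ is $(9,6)$, $(25,12)$ or $(8,4)$. The three cases are distinguished by the prime $q$. In each of them $q\nmid m_\infty$ and $U=N-1>T$.

\medskip

\noindent\textbf{Step 1. Preliminary bounds.}
By Lemmas~\ref{lem:divisibility}(2) and \ref{lem:first}(1), $R_s\geq\iota_s$ whenever $m_s=1$. If $m_0$ or $m_\infty$ were $1$, summing over all points but one would give $T\geq N-1$. Hence $m_0,m_\infty\geq2$.

Call an ordinary point $s$ \emph{bad} if $\iota_s>0$ and $\varphi^*s$ is not reduced. A reduced member has $R_s=e\iota_s$, so \eqref{eq:key} shows that a bad point exists. In particular, $R_\infty<T$.

We have $\gamma_\infty=1$. For $n=2$ this follows from Lemma~\ref{lem:divisibility}(1). For $q=2$, if $\gamma_\infty$ were even, a component of $\varphi^*\infty$ with $b_j$ odd would have $x_j\geq1$ and $i_\infty(b_j)\geq4=T$, which is impossible. So the $x_j$ at $\infty$ are integers, and $m_\infty\mid e$. By Lemma~\ref{lem:second},
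$$M_\infty\geq\sum_jx_j(b_j-1)\geq e(1-1/m_\infty).$$

Since $e>1$, Lemmas~\ref{lem:pencil}(2) and \ref{lem:numerics}(4) give $\kappa\geq0$. If $n=2$, then in fact $\kappa\geq1$. Otherwise two members $\varphi^*s$ contain lines, by Lemma~\ref{lem:pencil}(3). For each of them $q\mid\gamma_s$ by Lemma~\ref{lem:numerics}(1), and so $q\mid m_s$ by Lemma~\ref{lem:divisibility}(1). This contradicts Lemma~\ref{lem:pencil}(1).

Put $\lambda=3/2$ if $n=2$, and $\lambda=4/3$ if $n=3$. Then $\lambda\geq1+1/m_\infty$, so every ordinary $s$ satisfies $M_s\leq\lambda e-(n+1)-q\kappa$. Set
$$\Delta(b)=\lambda b-\mu_s(b)=N-i_s(b)-b(\nu_s-\lambda).$$
The last inequality then gives
\begin{equation}\label{eq:Delta}
\sum_jx_j\Delta(b_j)\ \geq\ 6,\ 8,\ 4\qquad\text{for } q=3,\ 5,\ 2,\text{ respectively.}
\end{equation}

\medskip

\noindent\textbf{Step 2. If $s$ is bad, then $2\iota_s>T$ and every $r_t$ is at most $2$.}
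By Lemma~\ref{lem:divisibility}(2) we may assume that $\gamma_s=1$, so that the $x_j$ are integers. We write $\iota=\iota_s$ and $i=i_s$. Note that $i(2)$ is even, and that it vanishes exactly when every $r_t$ is at most $2$.

The components with $b_j=1$ contribute at most $\lambda\lfloor T/\iota\rfloor$ to \eqref{eq:Delta}. For $b\geq2$ we have $\Delta(b)\leq2\iota-N+2\lambda$. This number is at most $0$ when $2\iota\leq T$, except possibly when $q=5$ and $\iota=12$; more precisely, it is at most $0$ for $\iota\leq3$, $\iota\leq11$ and $\iota\leq2$ in the three cases. In these ranges the left-hand side of \eqref{eq:Delta} is at most
$$\lambda T/\iota+2\iota-N+2\lambda,$$
which is at most $5$, $2$ and $2$, respectively. This contradicts \eqref{eq:Delta}. So $\iota\geq4$, $\iota=12$ and $\iota\geq3$, respectively. In particular $2\iota>T$, and the components with $b_j=1$ contribute at most $\lambda$. We go through the possibilities.

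\smallskip

(a) Let $(q,\iota)=(3,4)$ or $(5,12)$. Then $\Delta(2)=2-i(2)$, and $\Delta(b)<0$ for $b\geq3$. Hence \eqref{eq:Delta} forces $i(2)=0$.

\smallskip

(b) Let $q=2$ and $\iota\in\{3,4\}$. Then $\Delta(2)\leq\frac83-i(2)$, and $\Delta(b)\leq0$ for $b\geq3$. Suppose that $i(2)\geq2$. Since $R_s\leq4$, the $x_j$ with $b_j=2$ add up to at most $2$. The left-hand side of \eqref{eq:Delta} is then at most $\frac83$. Hence $i(2)=0$.

\smallskip

(c) Let $(q,\iota)=(3,5)$. Then $\Delta(b)=9-i(b)-\frac52b$. Here $i(1)=5$, while $i(2)\geq2$ because $\nu_s=4$, and $i(3)\geq1$ because $\iota$ is odd. So $\Delta(b)\leq i(b)$ for all $b$, with strict inequality for odd $b$. Some $b_j$ is odd, and thus $\sum_jx_j\Delta(b_j)<R_s\leq6$. This contradicts \eqref{eq:Delta}.

\smallskip

(d) Let $(q,\iota)=(3,6)$. Then $R_s=\iota=T$, so $R_{s'}=0$ for all $s'\neq s$. That is, the ramification indices of $g$ over $s'$ divide $m_{s'}$. By \eqref{eq:RH}, $\nu_0+\nu_\infty=8$.

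Suppose that $e$ is odd. Then $d=3e$ is odd, and hence so are $m_0$, $m_\infty$, $\nu_0$ and $\nu_\infty$. Some $s'\in\{0,\infty\}$ has $\nu_{s'}\geq5$, and $D_{s'}\leq d/3=e$. By \eqref{eq:MR}, $M_{s'}\geq5e-3e=2e$, which is impossible.

So $e$ is even. By Lemma~\ref{lem:first}(2), the three indices $r_t$ over $s$ are odd. They are $(7,1,1)$ or $(5,3,1)$. In both cases $i(1)=i(2)=i(4)=6$, $i(3)\geq4$, $i(5)\geq2$ and $i(6)\geq 4$. Hence $\Delta(b)=9-i(b)-\frac32b<i(b)$ for all $b$. We get a contradiction as in (c).

\medskip

\noindent\textbf{Step 3. Conclusion.}
Fix a bad point $s$. By Step~2, $R_s=\iota_s\sum_{b_j\text{ odd}}x_j$, and the $x_j$ in this sum are integers by Lemma~\ref{lem:numerics}(1). Since $2\iota_s>T$ and $m_s=1$, exactly one $b_j$ is odd, and it has $x_j=1$. Thus $R_s=\iota_s$ and $D_s\leq(d+Q)/2$. From $3d-D_0-D_\infty-D_s\leq\eps(\varphi)$ we obtain
\begin{equation}\label{eq:triangle}
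\frac d{m_0}+\frac d{m_\infty}\ \geq\ D_0+D_\infty\ \geq\ \frac d2+n+1+\kappa-\frac Q2\ >\ \frac d2 .
\end{equation}

Suppose first that $n=2$. Then $e=\sum_jb_jx_j$ is odd, and so is $d$. Hence $m_0$ and $m_\infty$ are coprime odd numbers greater than $1$, and \eqref{eq:triangle} gives $\{m_0,m_\infty\}=\{3,5\}$.

If $q=5$, then $R_s=12=T$. So $g$ is branched only over $s$, $0$ and $\infty$, with ramification indices dividing $2$, $m_0$ and $m_\infty$. Its monodromy group is a quotient of the $(2,3,5)$ triangle group $A_5$. But $A_5$ has no transitive action on $25$ points.

If $q=3$, then $R_s=4$. Let $s'$ be the point with $m_{s'}=5$. By Lemma~\ref{lem:divisibility}(1), $\gamma_{s'}=1$. By Lemma~\ref{lem:numerics}(2) and Lemma~\ref{lem:pencil}(1) applied to $\psi$, at most one ramification index over $s'$ is prime to $5$. These indices are therefore $(5,4)$. Lemma~\ref{lem:first}(1) gives $R_{s'}\geq3$, and so $R_s+R_{s'}>T$.

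\smallskip

Finally let $(n,q)=(3,2)$. Here $\iota_s\in\{3,4\}$, and $\sum_{s'\neq s}R_{s'}=4-\iota_s\leq1$. Another ordinary branch point $s'$ of $g$ would have $R_{s'}\geq3$: by Step~2 if it is bad, and because $e\geq m_\infty\geq3$ if it is not. So there is none, and $\nu_0+\nu_\infty=\iota_s+2$. The inequality \eqref{eq:triangle} gives
\begin{equation}\label{eq:last}
D_0+D_\infty\geq d/2+2 .
\end{equation}
By Lemma~\ref{lem:first}(1), $i_\infty(m_\infty)\leq1$. So the ramification indices over $\infty$ divide the odd number $m_\infty$, except possibly for one index equal to $2$. By Lemmas~\ref{lem:numerics}(2) and \ref{lem:pencil}(1), at most one of them is prime to $m_\infty$. They are therefore $(3,3,2)$, $(7,1)$ or $(5,3)$.

In the first case $R_\infty=1$, $\iota_s=3$, $R_0=0$ and $\nu_0=2$. The two ramification indices over $0$ divide $m_0$, so $m_0\geq4$ and $D_0\leq d/4$. In $\varphi^*\infty$ all coefficients are divisible by $3$, and exactly one is odd, on a component of degree $4$. So $D_\infty\leq d/6+2$. This contradicts \eqref{eq:last}.

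In the other two cases $m_\infty\geq7$ and $\nu_0=\iota_s$. By \eqref{eq:last}, $D_0\geq\frac5{14}d+2$, and hence $m_0=2$. If $\iota_s=3$, then $i_0(2)\geq2$ and $R_0\leq1$. The components of $\varphi^*0$ with coefficient $2$ then have total degree at most $2$, so $D_0\leq d/4+1$, a contradiction. If $\iota_s=4$, then $R_0=0$, and the local monodromies of $g$ at $0$ and $s$ are involutions. The monodromy group is then dihedral, and the local monodromy at $\infty$ generates a normal subgroup. By transitivity, its cycles all have the same length. This contradicts the types $(7,1)$ and $(5,3)$, and completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
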